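# Majority Needs Nearly Linear Fan-in at Depth Two, Even with Arbitrary Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider depth-two threshold circuits that compute the majority of $n$ bits, and ask how small the fan-in of their gates can be. For unweighted gates the answer is known to be $\Theta(n)$. The proof relies on the absence of weights, and leaves open whether weights or negations allow a polynomial saving.

We show that they do not. Fan-in $n^{1-o(1)}$ is necessary even if the bottom gates have *arbitrary real weights of either sign* and the top gate is an arbitrary Boolean function. More generally, if every bottom gate ignores $t$ inputs, then $t^{1-o(1)}$ bottom gates are necessary, and $2t+1$ suffice. For integer weights of magnitude at most $W$, the lower bound is $\Omega(t/\log(2W))$.

The proof is a reduction to a relaxed form of the hypercube slicing problem. Using a few random pairings of the inputs, we turn the circuit into a small family of hyperplanes that slices more than half of the edges at every vertex of a cube. A recent theorem of Xie rules out such a family for real weights, and a short reweighting argument does so for integer weights.

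## 1 Introduction

Majority is a single threshold gate, but that gate reads every input. A basic problem in circuit complexity is to build it from a few layers of smaller gates. Kulikov and Podolskii (2017) showed that three layers of fan-in $O(n^{2/3})$ suffice. With two layers, the known constructions have linear fan-in, and a matching lower bound is known for unweighted gates. This leaves the following question:

> *Can two layers of weighted threshold gates compute the majority of $n$ bits with fan-in $n^{1-\Omega(1)}$?*

We answer it in the negative. To state the problem precisely, let $\mathrm{MAJ}_n(x)=1$ if $x\in\{0,1\}^n$ has more than $n/2$ ones, and $\mathrm{MAJ}_n(x)=0$ otherwise. A *threshold gate* is a function
$$g(x)=\mathbf 1[\langle w,x\rangle>\theta],\qquad w\in\mathbb R^n,\ \theta\in\mathbb R.$$
It *ignores* input $a$ if $w_a=0$, and its *fan-in* is the number of inputs it does not ignore. We study representations
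$$\mathrm{MAJ}_n(x)=h\big(g_1(x),\dots,g_m(x)\big)\quad\text{for all }x\in\{0,1\}^n,\tag{1}$$
where the bottom gates $g_j$ are threshold gates. The top gate $h$, which has fan-in $m$, is unrestricted.

**Majorities of majorities.** Kulikov and Podolskii (2017) took every gate to be a majority of at most $k$ bits, and proved $k\ge n^{13/19-o(1)}$. For gates that read distinct variables, Engels, Garg, Makino and Rao (2020) obtained $k=\Omega(n^{4/5})$. Hrubeš, Natarajan Ramamoorthy, Rao and Yehudayoff (2019) reached $k\ge n/2-o(n)$ for unweighted gates, and theirs is the work closest to ours. In the other direction, Posobin (2017) gave a threshold circuit of fan-in $2n/3+O(1)$.

**The role of weights.** An unweighted gate can switch on only when its input sum has one particular value. This event is the zero set of a linear polynomial, which makes algebraic arguments over a finite field effective. A gate with real weights can switch at exponentially many values of its sum, and with negative weights it is not even monotone.

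Some property of threshold gates must nevertheless be used. With arbitrary bottom gates of fan-in $\lceil n/2\rceil$, just $O(\log n)$ of them suffice, since they can report in binary the number of ones in each half of the input.

**Our result.** We determine the number of bottom gates in (1), up to a subpolynomial factor, as a function of the number of inputs that each gate ignores.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $2\le t<n$, and suppose that (1) holds and that every $g_j$ ignores at least $t$ inputs.*

1. *For arbitrary real weights,* $\;m\ge t\cdot e^{-C\sqrt{\ln t}}$.
2. *If all weights are integers in $[-W,W]$, where $W\geq1$, then* $\;m\ge \dfrac{t}{800\log_2(4W)}$.

*Conversely, there is such a representation with $m=2t+1$, weights in $\{0,1\}$, and $h=\mathrm{MAJ}_{2t+1}$.*

If all gates have fan-in at most $k<n/2$, then $m\le k$ and we may take $t=\lceil n/2\rceil$. This answers the question above.

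**Corollary 2.** *Every depth-two threshold circuit for $\mathrm{MAJ}_n$ has a gate of fan-in at least $n^{1-O(1/\sqrt{\log n})}$. If its bottom weights are integers in $[-W,W]$, it has a gate of fan-in $\Omega(n/\log(2W))$.*

Part 1 of Theorem 1 uses a theorem of Xie (2026), stated below as Theorem 6. Part 2 needs only three classical inequalities. For real weights we determine the exponent, but we do not prove a linear lower bound.

**Other related works.** Lecomte, Ramakrishnan and Tan (2022) study (1) with arbitrary bottom gates of bounded fan-in.

Let $S(N)$ be the number of hyperplanes needed to slice all edges of the $N$-cube. O'Neil (1971) proved $S(N)=\Omega(\sqrt N)$. The exponent was raised by Yehuda and Yehudayoff (2021), Klein (2023), and Sauermann and Xu (2025), and then to $1-o(1)$ by Xie (2026). Wang and Zhang have since obtained $S(N)=\Omega(N/\log N)$ (see arXiv:2612.37914, Section 1.1). For integer coefficients in $[-W,W]$, Sauermann and Xu (2026) proved a lower bound of $N/(4W)$. A lower bound on $S(N)$ alone is not enough for us, because we need many unsliced edges at one vertex.

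**Technical overview.** Let $n=2N$, and let $x$ have exactly $N$ ones. Turning on any further input $b$ changes the majority, so it changes some bottom gate. We call that gate a *witness* for $(x,b)$. The existence of witnesses is the only consequence of (1) that we use.

It is natural to look for a pair $(x,b)$ without a witness by sampling from a fixed distribution. This cannot give Corollary 2, since Kulikov and Podolskii (2017) constructed random circuits of fan-in $n^{2/3+o(1)}$ that are correct on each input with high probability. The hard input has to depend on the circuit. Slicing theorems find such points, but in a whole cube rather than in its middle layer.

We therefore use the standard embedding of the $N$-cube in the middle layer: pair up the inputs, and turn on exactly one input of each pair. An edge of this cube turns on an input $b$ and turns off its partner $a$. If the witness for $(x,b)$ ignores $a$, then it slices the edge. Otherwise the two changes may cancel, and this can happen for most partners.

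We handle the cancellation in two steps. First, we ask only that more than half of the edges at each vertex be sliced. Second, we use several independent random pairings of the same circuit. Fix a vertex and half of its edges. We show that a single pairing leaves all of these edges unsliced with probability $e^{-\Omega(t)}$. Hence $O(N/t)$ pairings allow a union bound over all vertices and all sets of edges. This produces $O(mN/t)$ hyperplanes, and the relaxed slicing problem requires almost $N$ of them.

**Organization.** Section 2 fixes notation and a normal form for the circuit. Section 3 defines the relaxed slicing problem and gives its lower bounds. Section 4 describes the embedding given by a pairing. Section 5 proves the reduction and deduces Theorem 1.

## 2 Preliminaries and Assumptions

For a Boolean vector $y$, let $|y|$ be its number of ones, and let $y^i$ be $y$ with coordinate $i$ flipped. We write $e_a$ for the $a$th standard basis vector. A family of Boolean functions *slices* the edge $\{y,y^i\}$ if one of its members takes different values at the two endpoints.

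A slight increase of $\theta$ leaves a threshold gate unchanged and moves its hyperplane off all vertices of the cube. We always make this choice. Our notion of slicing then agrees with the geometric one, in which the endpoints lie strictly on opposite sides of a hyperplane.

It is convenient to work with circuits in the following form.

**Assumption 3 (normal form).** The number of inputs is $n=2N$, and (1) holds. There are an integer $\tau\ge128$ and sets $Z_1,\dots,Z_m\subseteq[2N]$, each of size exactly $\tau$, such that $g_j$ ignores every input in $Z_j$. Moreover, $m\le\tau$ and $N\le\tau^2$.

**Lemma 4 (normalization).** *Suppose that (1) holds, that every $g_j$ ignores at least $t\ge129$ inputs, and that $m\le t-1$. Then fixing some inputs gives a circuit that satisfies Assumption 3 with $\tau=t-1$. The weights of the remaining inputs are unchanged.*

The proof is in Appendix B.

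Under Assumption 3, let $|x|=N$ and $x_b=0$. Then $\mathrm{MAJ}_{2N}(x)\ne\mathrm{MAJ}_{2N}(x+e_b)$, so there is an index $j$ with
$$g_j(x)\ne g_j(x+e_b).\tag{2}$$
We let the witness $j(x,b)$ be the least such index.

## 3 Slicing and its Relaxation

**Definition 5 (half-slicing).** A family of threshold gates on $\{0,1\}^N$ is a *half-slicing* if, at every vertex, it slices more than $N/2$ of the $N$ incident edges.

For real weights we use the vertex form of Xie's theorem. This form is also recorded in Section 1.1 of arXiv:2612.37914.

**Theorem 6 (Xie 2026).** *There is an absolute constant $C_0$ such that, for all sufficiently large $N$, every family of fewer than $N^{1-C_0/\sqrt{\ln N}}$ hyperplanes leaves a vertex of the $N$-cube with $N-o(N)$ unsliced incident edges.*

We need only that at least $N/2$ edges at this vertex are unsliced. A half-slicing is nonempty, so we can enlarge $C_0$ to cover small $N$. Thus, for all $N\ge2$, every half-slicing with $M$ gates satisfies
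$$M\ge N e^{-C_0\sqrt{\ln N}}.\tag{3}$$

For integer weights we give a direct argument. It reweights the vertices so that, on average, few incident edges are sliced. Products of the defining linear forms are a standard tool for covering and slicing the cube (see Sauermann and Xu 2026). The use of one factor for each dyadic scale follows the rational approximations employed by Paturi and Saks (1994).

**Lemma 7 (reweighting).** *Consider $M$ threshold gates on $\{0,1\}^N$ with integer weights in $[-V,V]$, where $V\ge1$. Let $L=\lfloor\log_2V\rfloor+1$. Then some vertex has at most $8ML$ sliced incident edges. In particular, a half-slicing of this kind has $M>N/(16L)$.*

*Proof.* Write the gates as $\mathbf 1[\ell_j(y)>0]$, where each $\ell_j$ is affine and nonzero at every vertex. Define
$$F(y)=\bigotimes_{j=1}^{M}\ \bigotimes_{r=0}^{L-1}\big(\ell_j(y),\,2^r\big).$$
This is a tensor product of $ML$ vectors in $\mathbb R^2$. It is never zero, and each of its entries is a polynomial in $y$ of degree at most $ML$. Summing Fact 15 over the entries gives
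$$\sum_y\sum_{i=1}^N\|F(y)-F(y^i)\|^2\le4ML\sum_y\|F(y)\|^2.\tag{4}$$

Suppose that gate $j$ slices the edge $\{y,y^i\}$. Then $\ell_j$ takes values $\alpha$ and $-\beta$ at the endpoints, with $\alpha,\beta>0$. The sum $\alpha+\beta$ is the absolute value of a weight, so it lies in $[1,V]$. Hence there is a scale $s=2^r$, with $0\le r<L$, such that $s\le\alpha+\beta<2s$.

The two factors indexed by $(j,r)$ are $(\alpha,s)$ and $(-\beta,s)$. Since $\alpha\beta\le(\alpha+\beta)^2/4<s^2$, their inner product satisfies
$$0<s^2-\alpha\beta\le s(\alpha+\beta).$$
The product of their squared norms is
$$(s^2+\alpha^2)(s^2+\beta^2)=(s^2-\alpha\beta)^2+s^2(\alpha+\beta)^2.$$
So the squared cosine of the angle between them is at most $1/2$.

Cosines multiply under tensor products, so the same bound holds for $F(y)$ and $F(y^i)$. The distance from $F(y)$ to $F(y^i)$ is at least its distance to the line spanned by $F(y^i)$. Therefore
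$$\|F(y)-F(y^i)\|^2\ge\tfrac12\|F(y)\|^2.$$

Let $\sigma(y)$ be the number of sliced edges at $y$. By (4),
$$\sum_y\|F(y)\|^2\,\sigma(y)\le8ML\sum_y\|F(y)\|^2.$$
The weights $\|F(y)\|^2$ are positive, so $\sigma(y)\le8ML$ for some $y$. ∎

## 4 Embedding a Cube in the Middle Layer

**Definition 8 (pairing).** A *pairing* is a bijection $\pi:[N]\times\{0,1\}\to[2N]$. It defines a map $\varphi_\pi:\{0,1\}^N\to\{0,1\}^{2N}$ by
$$\varphi_\pi(y)=\sum_{i=1}^Ne_{\pi(i,y_i)}.$$
We write $\mathcal G_\pi=\{g_j\circ\varphi_\pi: j\in[m]\}$.

Every point in the image of $\varphi_\pi$ has exactly $N$ ones. For any $w\in\mathbb R^{2N}$,
$$\langle w,\varphi_\pi(y)\rangle=\sum_{i=1}^Nw_{\pi(i,0)}+\sum_{i=1}^N\big(w_{\pi(i,1)}-w_{\pi(i,0)}\big)\,y_i.\tag{5}$$
Thus $\mathcal G_\pi$ consists of threshold gates whose weights are differences of the original weights. The next lemma gives a sufficient condition for it to slice an edge.

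**Lemma 9 (ignored partner).** *Under Assumption 3, let $x=\varphi_\pi(y)$, $a=\pi(i,y_i)$ and $b=\pi(i,1-y_i)$. If $a\in Z_{j(x,b)}$, then $\mathcal G_\pi$ slices the edge $\{y,y^i\}$.*

*Proof.* Let $j=j(x,b)$. We have $\varphi_\pi(y^i)=x+e_b-e_a$. Since $g_j$ ignores $a$, (2) gives
$$g_j(\varphi_\pi(y^i))=g_j(x+e_b)\ne g_j(x)=g_j(\varphi_\pi(y)).\qquad∎$$

## 5 From Circuits to Half-Slicings

We now convert the circuit into a half-slicing by the following procedure.

> **Procedure RandomPairings**
>
> 1. **Input:** gates $g_1,\dots,g_m$ satisfying Assumption 3.
> 2. Set $R=\lceil45N/\tau\rceil$.
> 3. Draw pairings $\pi_1,\dots,\pi_R$ independently and uniformly at random.
> 4. **Output:** $\mathcal G=\mathcal G_{\pi_1}\cup\dots\cup\mathcal G_{\pi_R}$.

Its guarantee is the main step of the paper.

**Lemma 10 (key lemma).** *Under Assumption 3, the family $\mathcal G$ has at most $47mN/\tau$ gates, and with positive probability it is a half-slicing of $\{0,1\}^N$.*

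### 5.1 A Single Pairing

Partners are drawn without replacement, and $\tau$ may be much smaller than $N$. If we exposed the partners one at a time, the early choices could exhaust the ignored set of a later witness. We avoid this difficulty by counting all assignments of partners at once.

**Lemma 11 (avoiding prescribed sets).** *Let $X$ be a set of size $N$, and let $A_1,\dots,A_N\subseteq X$. If $(a_1,\dots,a_N)$ is a uniformly random ordering of $X$, then*
$$\Pr[\,a_i\notin A_i\text{ for all }i\,]\le\exp\Big(-\frac1{2N}\sum_{i=1}^N|A_i|\Big).$$

This follows from Brègman's inequality for permanents, as we show in Appendix C.

**Lemma 12 (one pairing).** *Under Assumption 3, fix $y\in\{0,1\}^N$ and $U\subseteq[N]$ with $|U|\ge N/2$. For a uniformly random pairing $\pi$,*
$$\Pr\big[\,\mathcal G_\pi\text{ slices none of the edges }\{y,y^i\},\ i\in U\,\big]\le e^{-\tau/32}.$$

*Proof.* Put $a_i=\pi(i,y_i)$ and $b_i=\pi(i,1-y_i)$. Since $y$ is fixed, the sequence
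$$(b_1,\dots,b_N,a_1,\dots,a_N)$$
is a uniformly random ordering of $[2N]$. We expose it in two stages.

First expose $b_1,\dots,b_N$. They determine the set $X=\{a_1,\dots,a_N\}$ and its indicator vector $x=\varphi_\pi(y)$. They therefore also determine all the witnesses $j_i=j(x,b_i)$. Call $X$ *typical* if
$$|X\cap Z_j|\ge\tau/4\quad\text{for every }j\in[m].$$

The set $X$ is a uniformly random $N$-subset of $[2N]$. So $|X\cap Z_j|$ is distributed as the number of marked items among $\tau$ items drawn without replacement from $2N$ items, half of which are marked. By Fact 13 and the bound $m\le\tau$,
$$\Pr[X\text{ is not typical}]\le m\,e^{-\tau/8}\le\tau e^{-\tau/8}.$$

Now condition on any value of $(b_1,\dots,b_N)$ for which $X$ is typical. Then $(a_1,\dots,a_N)$ is a uniformly random ordering of $X$. Define
$$A_i=\begin{cases}X\cap Z_{j_i}&\text{if }i\in U,\\ \emptyset&\text{otherwise.}\end{cases}$$
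These sets are fixed by the conditioning, and $\sum_i|A_i|\ge(N/2)(\tau/4)$.

If none of the edges in question is sliced, then Lemma 9 shows that $a_i\notin A_i$ for all $i$. By Lemma 11, this has conditional probability at most $e^{-\tau/16}$.

For $\tau\ge128$ we have $\tau\le e^{\tau/16}$ and $2\le e^{\tau/32}$. The total probability is therefore at most
$$\tau e^{-\tau/8}+e^{-\tau/16}\le2e^{-\tau/16}\le e^{-\tau/32}.\qquad∎$$

### 5.2 Independent Repetition

*Proof of Lemma 10.* Since $\tau\le2N$, we have $R\le45N/\tau+1\le47N/\tau$. This gives the bound on the size of $\mathcal G$.

Suppose that $\mathcal G$ is not a half-slicing. Then there are a vertex $y$ and a set $U$ of at least $N/2$ directions such that no $\mathcal G_{\pi_r}$ slices any edge $\{y,y^i\}$ with $i\in U$. For a fixed pair $(y,U)$, Lemma 12 and independence bound the probability of this event by
$$e^{-R\tau/32}\le e^{-45N/32}.$$
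There are at most $4^N$ pairs $(y,U)$. Since $45/32>\ln4$, the total failure probability is less than one. ∎

### 5.3 Putting it Together

*Proof of Theorem 1.* We begin with the lower bounds. Majority is not constant, so $m\ge1$. This proves both bounds for $t\le128$, provided that $C$ is large enough. Both are also immediate if $m\ge t$.

In the remaining case, Lemma 4 gives a circuit in normal form with $\tau=t-1$. Lemma 10 then gives a half-slicing of $\{0,1\}^N$ with at most $47mN/\tau$ gates, where $64\le N\le\tau^2$.

*Real weights.* By (3), $47mN/\tau\ge Ne^{-C_0\sqrt{\ln N}}$. Hence
$$m\ge\frac{t-1}{47}\,e^{-C_0\sqrt{2\ln t}}\ge t\,e^{-C\sqrt{\ln t}}$$
for a suitable absolute constant $C$.

*Integer weights.* By (5), the half-slicing has integer weights in $[-2W,2W]$. Lemma 7 applies with $L\le\log_2(4W)$ and gives $47mN/\tau>N/(16L)$. Since $t\ge129$,
$$m>\frac{t-1}{752\log_2(4W)}\ge\frac{t}{800\log_2(4W)}.$$

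*Upper bound.* We pass $t$ inputs directly to the top gate and report the sum of the others in unary. For $t\approx n/3$ this recovers the fan-in $2n/3+O(1)$ of Posobin (2017).

Let $P=x_1+\dots+x_t$ and $Q=x_{t+1}+\dots+x_n$. Take as bottom gates the inputs $x_1,\dots,x_t$ and the gates
$$u_s=\mathbf 1[Q+s>n/2],\qquad s=0,\dots,t.$$
Each of these $2t+1$ gates ignores at least $t$ inputs. We have $u_0\le\dots\le u_t$ and $\mathrm{MAJ}_n(x)=u_P$. So $\mathrm{MAJ}_n(x)=1$ if and only if at least $t+1-P$ of the gates $u_s$ equal one. This says exactly that at least $t+1$ of the $2t+1$ bottom gates equal one. ∎

## 6 Conclusion and Discussion

We have shown that real weights, negations and an unrestricted top gate together save at most a subpolynomial factor in the fan-in of a depth-two circuit for majority. When each bottom gate ignores $t$ inputs, the least possible number of bottom gates lies between $t^{1-o(1)}$ and $2t+1$. It is $\Theta(t)$ for bounded integer weights of either sign.

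Two questions remain. The first is whether $\Omega(t)$ gates are necessary for real weights. By Lemma 10, a linear lower bound for half-slicings would suffice. Any proof that uses only the witnesses (2) would also prove the conjecture $S(N)=\Theta(N)$. To see this, split the inputs into blocks of size $N$ and place an optimal slicing on each block. This gives a witness for every edge, using $S(N)\,n/N$ gates that each ignore at least $n-N$ inputs.

The second is whether the $\Omega(N/\log N)$ bound of Wang and Zhang also holds for half-slicings. If it does, our reduction improves part 1 of Theorem 1 to $\Omega(t/\log t)$.

## References

- L. M. Brègman. Some properties of nonnegative matrices and their permanents. *Soviet Math. Dokl.* 14, 1973.
- C. Engels, M. Garg, K. Makino and A. Rao. On expressing majority as a majority of majorities. *SIAM J. Discrete Math.*, 2020.
- W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58, 1963.
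- P. Hrubeš, S. Natarajan Ramamoorthy, A. Rao and A. Yehudayoff. Lower bounds on balancing sets and depth-2 threshold circuits. *ICALP*, 2019.
- O. Klein. Slicing all edges of an $n$-cube requires $n^{2/3}$ hyperplanes. *FOCS*, 2023.
- A. S. Kulikov and V. V. Podolskii. Computing majority by constant depth majority circuits with low fan-in gates. *STACS*, 2017.
- V. Lecomte, P. Ramakrishnan and L.-Y. Tan. The composition complexity of majority. *CCC*, 2022.
- P. E. O'Neil. Hyperplane cuts of an $n$-cube. *Discrete Math.* 1, 1971.
- R. Paturi and M. E. Saks. Approximating threshold circuits by rational functions. *Inform. and Comput.* 112, 1994.
- G. Posobin. Computing majority with low-fan-in majority queries. Preprint, 2017.
- L. Sauermann and Z. Xu. Improved lower bound for hypercube edge slicing. arXiv:2510.16592, 2025.
- L. Sauermann and Z. Xu. Nondegenerate hyperplane covers of the hypercube. *Electron. J. Combin.* 33(2), 2026.
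- X. Xie. Slicing the hypercube requires $n^{1-o(1)}$ hyperplanes. arXiv:2612.14138, 2026.
- G. Yehuda and A. Yehudayoff. Slicing the hypercube is not easy. arXiv:2102.05536, 2021.
- *Slicing Boolean edges by random hyperplanes and random degree-two hypersurfaces.* arXiv:2612.37914, 2026.

## A Technical facts

**Fact 13 (Hoeffding 1963).** *Draw $\tau$ items without replacement from a population in which half of the items are marked. The probability of drawing at most $\tau/4$ marked items is at most $e^{-\tau/8}$.*

**Fact 14 (Brègman 1973).** *An $N\times N$ matrix with entries in $\{0,1\}$ and row sums $r_1,\dots,r_N\ge1$ has permanent at most $\prod_{i=1}^N(r_i!)^{1/r_i}$.*

**Fact 15 (degree bounds total influence).** *If $f:\{0,1\}^N\to\mathbb R$ is a polynomial of degree at most $D$, then*
$$\sum_y\sum_{i=1}^N\big(f(y)-f(y^i)\big)^2\le4D\sum_yf(y)^2.$$

Indeed, by Parseval's identity the left side equals $2^{N+2}\sum_T|T|\,\hat f(T)^2$, and the Fourier coefficient $\hat f(T)$ vanishes when $|T|>D$.

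## B Omitted proof from Section 2

*Proof of Lemma 4.* Let $E=[n]$ if $n$ is even, and $E=[n-1]$ if $n$ is odd. Each $g_j$ ignores at least $\tau=t-1$ inputs in $E$. Choose a set $Z_j$ of exactly $\tau$ of them.

The union of the sets $Z_j$ has size at most $m\tau\le\tau^2$. Since $|E|$ is even, we can add at most one element of $E$ to this union and obtain a set $I$ of even size $2N$. Then $N\le\tau^2$.

Fix $\lfloor n/2\rfloor-N$ of the $n-2N$ inputs outside $I$ to one, and fix the others to zero. The whole input has at least $\lfloor n/2\rfloor+1$ ones exactly when at least $N+1$ inputs in $I$ are one. So the restricted circuit computes $\mathrm{MAJ}_{2N}$. The restriction changes only the thresholds of the gates, and $g_j$ still ignores $Z_j\subseteq I$. ∎

## C Omitted proof from Section 5.1

*Proof of Lemma 11.* Let $B$ be the $0/1$ matrix with rows indexed by $[N]$ and columns indexed by $X$, in which $B_{ia}=1$ exactly when $a\notin A_i$. The probability in question is $\operatorname{per}(B)/N!$. The row sums of $B$ are $r_i=N-|A_i|$. If some $r_i$ is zero, then so is the probability, so assume that all $r_i\ge1$.

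Put $\lambda(r)=\frac1r\ln(r!)$. For $1\le r<N$, the inequality $\ln u\ge1-1/u$ gives
$$
\lambda(r+1)-\lambda(r)=\frac1{r(r+1)}\sum_{q=1}^r\ln\frac{r+1}q
\ge\frac1{r(r+1)}\sum_{q=1}^r\Big(1-\frac q{r+1}\Big)=\frac1{2(r+1)}\ge\frac1{2N}.
$$
Hence $\lambda(r_i)\le\lambda(N)-|A_i|/(2N)$. By Fact 14,
$$\ln\operatorname{per}(B)\le\sum_{i=1}^N\lambda(r_i)\le\ln(N!)-\frac1{2N}\sum_{i=1}^N|A_i|,$$
which is the claimed bound. ∎
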